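\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title[Maxwell-Chern-Simons-Higgs: a short proof]{\bf A short proof of local well-posedness below the energy space for the Maxwell-Chern-Simons-Higgs system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pecher's local well-posedness theorem for the Maxwell-Chern-Simons-Higgs system in Lorenz gauge, with Higgs field in $H^s(\R^2)$, $s>\frac12$, is derived from one linear $L^2_tL^\infty_x$ estimate and one algebraic identity. Counterexamples show that the original statement needs two corrections.
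\end{abstract}
\maketitle

\section{Introduction and main results}
\noindent The Maxwell-Chern-Simons-Higgs model of Lee, Lee and Min \cite{LLM} couples a real potential $A_\mu$, a complex field $\phi$ and a real field $N$ on $\R^{1+2}$ through the Lagrangian
$$
\mathcal L=-\tfrac14F^{\mu\nu}F_{\mu\nu}+\tfrac\kappa4\epsilon^{\mu\nu\rho}F_{\mu\nu}A_\rho+D_\mu\phi\overline{D^\mu\phi}+\tfrac12\partial_\mu N\partial^\mu N-U .
$$
The metric is $\operatorname{diag}(1,-1,-1)$, $\epsilon^{012}=1$, $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$ and $D_\mu=\partial_\mu-ieA_\mu$. We take the nontopological boundary condition and shift $N$ so that it vanishes at infinity. Then
$$U=\tfrac12(e|\phi|^2+\kappa N)^2+e^2(N+ev^2/\kappa)^2|\phi|^2$$
with real constants $e,v$ and $\kappa>0$, and the field equations are
\begin{equation}\label{MCSH}
\begin{gathered}
\partial_\mu F^{\mu\rho}+\tfrac\kappa2\epsilon^{\mu\nu\rho}F_{\mu\nu}+2e\im(\phi\overline{D^\rho\phi})=0,\\
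D_\mu D^\mu\phi+U_{\bar\phi}=0,\qquad \Box N+U_N=0 ,
\end{gathered}
\end{equation}
where $\Box=\partial_t^2-\Delta$. We use only that $U_{\bar\phi}$ is a real linear combination of $\phi,N\phi,N^2\phi,|\phi|^2\phi$, and $U_N$ of $N,|\phi|^2,N|\phi|^2$.

The values of the fields and their time derivatives at $t=0$ are
\begin{equation}\label{data}
(a_{\mu0},a_{\mu1})\in H^r\times H^{r-1},\quad(\phi_0,\phi_1)\in H^s\times H^{s-1},\quad(N_0,N_1)\in H^{\frac12}\times H^{-\frac12}.
\end{equation}
The Lorenz condition $\partial^\mu A_\mu=0$ and the equation with $\rho=0$ impose the constraints
\begin{equation}\label{con}
\begin{gathered}
a_{01}=\partial_1a_{10}+\partial_2a_{20},\\
\Delta a_{00}-\partial_1a_{11}-\partial_2a_{21}-\kappa(\partial_1a_{20}-\partial_2a_{10})=2e\im(\phi_0\bar\phi_1)+2e^2a_{00}|\phi_0|^2 .
\end{gathered}
\end{equation}
(The sign of the last term is misprinted in \cite{P}.) In Lorenz gauge \eqref{MCSH} becomes
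\begin{equation}\label{R}
\begin{aligned}
\Box A^\rho&=-\tfrac\kappa2\epsilon^{\mu\nu\rho}F_{\mu\nu}-2e\im(\phi\overline{\partial^\rho\phi})-2e^2A^\rho|\phi|^2,\\
\Box\phi&=2ieA^\mu\partial_\mu\phi+e^2A^\mu A_\mu\phi-U_{\bar\phi},\qquad \Box N=-U_N .
\end{aligned}
\end{equation}

Chae and Chae \cite{CC} solved the Cauchy problem for $\phi_0\in H^2$, and Yuan \cite{Y} for all fields in $H^s$ with $s>\frac34$. Pecher \cite{P} reached $s>\frac12$ with $r=2s-\frac34-$, and later treated Fourier-Lebesgue data \cite{P1}. The proof in \cite{P} uses the null structure of $A^\mu\partial_\mu\phi$, due to Klainerman and Machedon \cite{KM} and, in Lorenz gauge, to Selberg and Tesfahun \cite{ST}. It splits $A$ into divergence-free and curl-free parts and all fields into half waves, and bounds the resulting symbols by angles. The analytic work is then done by the product theorem of D'Ancona, Foschi and Selberg \cite{AFS}.

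The proof below needs neither the product theorem nor any other bilinear estimate for waves from the literature. One linear estimate (Lemma \ref{L1}) controls the products, and one identity (Lemma \ref{L2}) replaces the decompositions and the angle estimates. The Lorenz condition is propagated without regularizing the data. We quote only Sobolev's embedding, van der Corput's lemma, the decay of the Bessel kernel and the standard linear estimate \eqref{lin}.

Let $\jp\cdot=(1+|\cdot|^2)^{1/2}$ and
$$
\|u\|_{X^{\sigma,\alpha}}=\|\jp\xi^\sigma\jp{|\tau|-|\xi|}^\alpha\widehat u\|_{L^2_{\tau\xi}},\qquad
\|u\|_{Y^{\sigma,\alpha}}=\|u\|_{X^{\sigma,\alpha}}+\|\partial_tu\|_{X^{\sigma-1,\alpha}} ,
$$
as in \cite{KS}. Restriction to a time interval is indicated by $[0,T]$. For $\frac12<\alpha\le1$ we have $X^{\sigma,\alpha}\subset (C^0\cap L^\infty)(\R,H^\sigma)$. In this range $u\in Y^{\sigma,\alpha}$ means that the half waves $\frac12(u\pm(i\jp\nabla)^{-1}\partial_tu)$ lie in the spaces $X_\pm^{\sigma,\alpha}$ with weights $\jp\xi^\sigma\jp{\tau\mp|\xi|}^\alpha$, which is the solution class of \cite{P}. Throughout we assume
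\begin{gather}
\tfrac12<s<1,\qquad \tfrac s2<r<2s-\tfrac34,\qquad r\le s,\label{sr}\\
\tfrac12<b<\min(\tfrac34,r+\tfrac14),\qquad \tfrac34<b'<\min(1,2s-\tfrac14),\label{bb}
\end{gather}
and we look for $(A,\phi,N)$ in
$$Z=Y^{r,b'}\times Y^{s,b}\times Y^{\frac12,b}.$$

Picard iterates need not satisfy the Lorenz condition, so it has to be built into the equations. In \cite{P}, following \cite{ST}, $\partial_tA_0$ is substituted for $\partial_1A_1+\partial_2A_2$ in the curl-free part of $A$. This amounts to replacing $A$ in $A^\mu\partial_\mu\phi$ by
$$
B_0=A_0,\qquad B_j=A_j-\jp\nabla^{-2}\partial_jW,\qquad\text{where } W=\partial^\mu A_\mu .
$$
We make the same replacement in every covariant derivative. With $\tilde D_\mu=\partial_\mu-ieB_\mu$ this gives
\begin{equation}\label{RB}
\begin{gathered}
\Box A^\rho=-\tfrac\kappa2\epsilon^{\mu\nu\rho}F_{\mu\nu}-2e\im(\phi\overline{\tilde D^\rho\phi}),\\
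\tilde D_\mu\tilde D^\mu\phi=-U_{\bar\phi},\qquad\Box N=-U_N .
\end{gathered}
\end{equation}
When $W=0$, the systems \eqref{MCSH}, \eqref{R} and \eqref{RB} coincide.

\begin{theorem}\label{T1}
Assume \eqref{sr} and \eqref{bb}. For all data \eqref{data} there is $T>0$, depending only on their norms, such that \eqref{RB} has exactly one solution in $Z[0,T]$. It is a locally Lipschitz function of the data, and
$$(A,\phi,N)\in C^0([0,T],H^r\times H^s\times H^{\frac12})\cap C^1([0,T],H^{r-1}\times H^{s-1}\times H^{-\frac12}).$$
The same holds for \eqref{R} with $A^\mu\partial_\mu\phi$ replaced by $B^\mu\partial_\mu\phi$.
\end{theorem}

\begin{theorem}\label{T2}
If the data also satisfy \eqref{con}, the solution of \eqref{RB} satisfies $\partial^\mu A_\mu=0$. It is the unique solution in $Z[0,T]$ of \eqref{MCSH}, equivalently of \eqref{R}, which has these data and is in Lorenz gauge.
\end{theorem}

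\begin{Cor}\label{C1}
For $s>\frac34$, a solution of \eqref{MCSH} in Lorenz gauge with all fields in $C^0([0,T],H^s)\cap C^1([0,T],H^{s-1})$ is determined by its data.
\end{Cor}

\noindent{\bf Remark:} The exponents of \cite[Theorems 1.1 and 1.2]{P} are $r=2s-\frac34-$, $b=\frac12+$ and $b'=\min(1,2s-\frac14)-$. They satisfy \eqref{sr} and \eqref{bb} for $\frac12<s\le\frac34$. Our statements depart from the printed ones in two respects.

First, for $s>\frac34$ we solve the problem for all the data of \cite{P} by taking $r=s$, but obtain $A(t)\in H^s$ instead of $H^{2s-\frac34-}$. In that range the condition $s_0+s_2\ge0$ of the product theorem fails where \cite{P} applies it to $\phi\,\partial\bar\phi$. The restriction $r\le s$ does appear in \cite[Theorem 1.1]{P2} for the Maxwell-Klein-Gordon system.

Second, \cite[Theorem 1.1]{P} is worded for \eqref{R} without the constraints, although its proof uses the Lorenz condition to pass from $A$ to $B$.

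Neither change can be avoided, as the next proposition shows. It is proved in Section 4 and is not used for the theorems.

\begin{prop}\label{P1}
Let $e\neq0$.

{\rm(a)} Let $\frac34<r=s<1$. There is $\phi_0\in H^s$ such that, with all other data zero (so that \eqref{con} holds), no solution of \eqref{R} in $Z[0,T]$ has $A\in C^0([0,T],H^l)\cap C^1([0,T],H^{l-1})$, for any $l>s$ and $T>0$.

{\rm(b)} If $1-s\le r<\frac34$, there are unconstrained data \eqref{data} for which \eqref{R} has no solution in $Z[0,T]$ for any $T>0$. If $r<1-s$, the product $A^\mu\partial_\mu\phi$ does not extend to a continuous map from $Z$ to distributions.
\end{prop}

The main tool, which we prove in Section 2, is the following estimate.

\begin{prop}\label{P2}
Suppose that $b_1>\frac14$, $b_2,b_3\ge0$, $b_2+b_3>\frac12$ and
$$s_1+s_2+s_3>\tfrac34,\qquad s_1+\min(s_2,s_3)\ge\tfrac14,\qquad s_2+s_3\ge0 .$$
Then $\big|\int u_1u_2u_3\,dx\,dt\big|\lesssim\prod_{j=1}^3\|u_j\|_{X^{s_j,b_j}}$.
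\end{prop}

This inequality is not new. Its dyadic form follows from Selberg's estimate \cite[Theorem 2.1]{S}, which is proved by measuring intersections of thickened cones and by angular decompositions. We avoid that geometry by using the $TT^*$ method on frequency squares, an idea of Klainerman and Tataru \cite{KT}; see \cite{BCM} for an application of their estimate to the Chern-Simons-Dirac system. Including the modulation weight in the $TT^*$ kernel gives the exponent $b_1>\frac14$, where transferring a Strichartz estimate would require $b_1>\frac12$. The null form bound in Lemma \ref{L2} is likewise of a known type (\cite[Lemma 13.2]{FK}, \cite{ST}), and the point is its short derivation.

\section{Proof of Theorem \ref{T1}}

\begin{lemma}\label{L1}
Let $Q\subset\R^2$ be an axis-parallel square of side $M$, let $E=Q\cap\{|\xi|\le\lambda\}$ and let $\alpha>\frac14$. If $\widehat u$ is supported in $\R\times E$, then
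$$\|u\|_{L^2_tL^\infty_x}\lesssim M^{\frac12}\lambda^{\frac14}\|u\|_{X^{0,\alpha}} .$$
\end{lemma}

\begin{proof}
We may assume that $\alpha<\frac12$ and that $\pm\tau\ge0$ on the support of $\widehat u$. It then suffices to bound the multiplier $S$ with symbol $1_E(\xi)\jp{\tau\mp|\xi|}^{-\alpha}$ from $L^2_{tx}$ to $L^2_tL^\infty_x$. Up to a constant, $SS^*$ is convolution with $G(t)I(t,x)$, where
$$\widehat G(\tau)=\jp\tau^{-2\alpha},\qquad I(t,x)=\int_E\exp(ix\cdot\xi\pm it|\xi|)\,d\xi .$$
The Bessel kernel satisfies $|G(t)|\lesssim|t|^{2\alpha-1}\exp(-|t|/2)$ \cite[Ch.~V, \S3]{St1}.

Van der Corput's lemma \cite[Ch.~VIII, \S1]{St2} states that $|\int_J\exp(i\psi)|\lesssim(\inf_J|\psi''|)^{-1/2}$ for every interval $J$ and real smooth $\psi$. Write $\xi=(\xi^1,\xi^2)$ and cut $E$ along the diagonals $|\xi^1|=|\xi^2|$ into four convex pieces. Where $|\xi^2|\ge|\xi^1|$ we have
$$\partial_{\xi^1}^2|\xi|=(\xi^2)^2|\xi|^{-3}\ge(2\lambda)^{-1}.$$
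There we apply van der Corput's lemma in $\xi^1$ and integrate trivially in $\xi^2$. On the other two pieces we exchange the variables. This gives $|I(t,x)|\lesssim M\lambda^{1/2}|t|^{-1/2}$. By Young's inequality and $\alpha>\frac14$,
$$\|SS^*\|_{L^2_tL^1_x\to L^2_tL^\infty_x}\lesssim M\lambda^{\frac12}\int|t|^{2\alpha-\frac32}\exp(-|t|/2)\,dt\lesssim M\lambda^{\frac12}.$$
Taking the square root proves the lemma.
\end{proof}

In a trilinear integral we denote the three frequencies by $\zeta_j=(\tau_j,\xi_j)$, so that $\zeta_1+\zeta_2+\zeta_3=0$, and we put $L_j=\jp{|\tau_j|-|\xi_j|}$. The norms depend only on $|\widehat u_j|$. Hence we may take $\widehat u_j\ge0$ and use pointwise inequalities between weights.

\begin{proof}[Proof of Proposition \ref{P2}]
Since $L_2^{-b_2}L_3^{-b_3}\le L_2^{-b_2-b_3}+L_3^{-b_2-b_3}$, we may assume by symmetry that $b_2>\frac12$ and $b_3=0$.

First let $\widehat u_j$ be supported in $\lambda_j/2\le\jp\xi<\lambda_j$ with $\lambda_j$ dyadic. Tile the plane by squares $Q$ of side $M=\min_j\lambda_j$, and let $P_Q$ be the corresponding frequency projections. At each time
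$$\Big|\int u_1u_2u_3\,dx\Big|\lesssim\Big(\sum_Q\|P_Qu_1\|_{L^\infty_x}^2\Big)^{\frac12}\|u_2\|_{L^2_x}\|u_3\|_{L^2_x}.$$
Indeed, if $M=\lambda_1$, only boundedly many squares occur. If $M=\lambda_3$, then $P_Qu_1$ interacts only with $P_{-3Q}u_2$, where $3Q$ is the concentric square of side $3M$, and Cauchy-Schwarz in $Q$ applies. The case $M=\lambda_2$ is symmetric.

Integrate in time with $u_2\in L^\infty_tL^2_x$ and $u_3\in L^2_{tx}$. Lemma \ref{L1} and the orthogonality of the $P_Qu_1$ give
$$\Big|\int u_1u_2u_3\,dx\,dt\Big|\lesssim M^{\frac12}\lambda_1^{\frac14-s_1}\lambda_2^{-s_2}\lambda_3^{-s_3}\prod_j\|u_j\|_{X^{s_j,b_j}} .$$
The integral vanishes unless the two largest $\lambda_j$ are comparable. Any two of the numbers $s_1-\frac14,s_2,s_3$ have a nonnegative sum, so the factor in front is $\lesssim M^{\frac34-s_1-s_2-s_3}$. For general $u_j$, sum over the two largest frequencies by Cauchy-Schwarz, and then sum the geometric series in $M$.
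\end{proof}

\begin{lemma}\label{L2}
Let $\zeta_1+\zeta_2+\zeta_3=0$, $L=\max_jL_j$, $m=\min(\jp{\xi_1},\jp{\xi_2})$ and $0\le\gamma\le\frac12$. For $a\in\mathbb C^3$ we have, with the Euclidean dot product,
$$|a\cdot\zeta_2|\lesssim(|a|+|a\cdot\zeta_1|)\,|\zeta_2|\,(L/m)^\gamma .$$
\end{lemma}

\begin{proof}
This is trivial if $L\ge m/4$. Otherwise $|\tau_j|\sim|\zeta_j|\sim\jp{\xi_j}$ for $j=1,2$. With $q_j=\tau_j^2-|\xi_j|^2$ we have the identity
$$|\tau_1\zeta_2-\tau_2\zeta_1|^2=\tau_2\tau_3q_1+\tau_3\tau_1q_2+\tau_1\tau_2q_3 .$$
To check it, expand the left side, which equals $|\tau_1\xi_2-\tau_2\xi_1|^2$, insert $2\xi_1\cdot\xi_2=|\xi_3|^2-|\xi_1|^2-|\xi_2|^2$, and add $\tau_1\tau_2\tau_3(\tau_1+\tau_2+\tau_3)=0$.

Now $|q_j|\lesssim|\zeta_j|L$ and $|\zeta_3|\lesssim|\zeta_1||\zeta_2|/m$, so $|\tau_1\zeta_2-\tau_2\zeta_1|\lesssim|\zeta_1||\zeta_2|(L/m)^{1/2}$. The claim follows from
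$$\tau_1\,a\cdot\zeta_2=a\cdot(\tau_1\zeta_2-\tau_2\zeta_1)+\tau_2\,a\cdot\zeta_1$$
and $|\tau_1|^{-1}\lesssim L/m<1$.
\end{proof}

We turn to the equations. For $\frac12<\alpha'\le1$, $0\le\alpha\le\alpha'$ and $0<T\le1$, the solution of $(\Box+1)u=f$ satisfies
\begin{equation}\label{lin}
\|u\|_{Y^{\sigma,\alpha}[0,T]}\lesssim\|u(0)\|_{H^\sigma}+\|\partial_tu(0)\|_{H^{\sigma-1}}+T^{\alpha'-\alpha}\|f\|_{X^{\sigma-1,\alpha'-1}[0,T]} .
\end{equation}
This is \cite[Lemma 2.1]{GTV} applied to $\partial_tu\pm i\jp\nabla u$.

Choose $\varepsilon>0$ such that $b+\varepsilon$ and $b'+\varepsilon$ still satisfy \eqref{bb}, and put $\gamma=1-b-\varepsilon$, $\beta=1-b'-\varepsilon$. Then
\begin{equation}\label{gb}
\tfrac14<\gamma<\tfrac12,\qquad r+\gamma>\tfrac34,\qquad\beta>\max(0,\tfrac54-2s).
\end{equation}
We expand \eqref{RB} by means of
\begin{align*}
\im(\phi\overline{\tilde D_\mu\phi})&=\im(\phi\overline{\partial_\mu\phi})+eB_\mu|\phi|^2,\\
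\tilde D_\mu\tilde D^\mu\phi&=\Box\phi-2ieB^\mu\partial_\mu\phi-ie(\partial_\mu B^\mu)\phi-e^2B^\mu B_\mu\phi .
\end{align*}
We shall show that the resulting terms of $(\Box+1)(A,\phi,N)$ are bounded multilinear maps from $Z$ to
$$X^{r-1,-\beta}\times X^{s-1,-\gamma}\times X^{-\frac12,-\gamma}.$$
Since $\partial_\mu B^\mu=W+\Delta\jp\nabla^{-2}W=\jp\nabla^{-2}W$, we have
\begin{equation}\label{B}
\|B\|_{X^{r,b'}}+\|\partial_\mu B^\mu\|_{X^{r,b'}}\lesssim\|A\|_{Y^{r,b'}} .
\end{equation}
We read $B^\mu\partial_\mu\phi$ as $\partial_\mu(B^\mu\phi)-(\partial_\mu B^\mu)\phi$. The product $\phi\overline{\partial_\mu\phi}$ is defined by $H^s\cdot H^{s-1}\subset H^{-2}$, and the other products by H\"older's inequality. Thus all terms are local in time and continuous from $Z$ to distributions, and it suffices to estimate them for Schwartz functions.

\smallskip
\noindent{\it The term $\phi\overline{\partial_\mu\phi}$.} We need the trilinear estimate on $X^{s,b}\times X^{s-1,b}\times X^{1-r,\beta}$. For $s\ge\frac58$ this is Proposition \ref{P2}, because $2s-r>\frac34$, $2s-1\ge\frac14$ and $s-r\ge0$.

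For $s<\frac58$ it is enough, by \eqref{sr} and \eqref{gb}, to prove the estimate on
$$X^{\sigma,b}\times X^{\sigma-1,b}\times X^{\frac74-2\sigma+\eta,\,\frac54-2\sigma+\eta}$$
for $\sigma=s$ and small $\eta>0$. Proposition \ref{P2} gives it for $\sigma=\frac58$ with the first factor as $u_1$, and for $\sigma=\frac12$ with the last factor as $u_1$. The exponents are affine in $\sigma$. So the intermediate values follow from $w_0^{1-\theta}w_1^\theta\le w_0+w_1$, where $w_0,w_1$ are the reciprocals of the products of the three weights at the two endpoints.

\smallskip
\noindent{\it The term $B^\mu\partial_\mu\phi$.} Test against $u_3\in X^{1-s,\gamma}$ and apply Lemma \ref{L2} with $a=(\widehat{B^\mu}(\zeta_1))_\mu$. By \eqref{B}, $|a|+|a\cdot\zeta_1|$ is the Fourier transform of a function in $X^{r,b'}$, while $|\zeta_2||\widehat\phi(\zeta_2)|$ is that of a function in $X^{s-1,b}$. Since
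$$(L/m)^\gamma\le(\jp{\xi_1}^{-\gamma}+\jp{\xi_2}^{-\gamma})\,L_1^\gamma\,(L_2^\gamma+L_3^\gamma),$$
we need Proposition \ref{P2} with
\begin{align*}
(s_1,s_2,s_3)&=(r+\gamma,\,s-1,\,1-s)\quad\text{or}\quad(r,\,s-1+\gamma,\,1-s),\\
(b_1,b_2,b_3)&=(b'-\gamma,\,b-\gamma,\,\gamma)\quad\text{or}\quad(b'-\gamma,\,b,\,0).
\end{align*}
In each case $b_1>\frac14$, $b_2+b_3=b>\frac12$ and $s_1+s_2+s_3=r+\gamma>\frac34$. Also $s_2+s_3\ge0$, and the remaining condition holds because $s_2,s_3<\frac12$.

\smallskip
\noindent{\it The term $B^\mu B_\mu\phi$.} Two applications of Proposition \ref{P2} give
$$\|B^\mu B_\mu\phi\|_{X^{s-1,-\gamma}}\lesssim\|B^\mu B_\mu\|_{X^{s-\frac34,0}}\|\phi\|_{X^{s,b}}\lesssim\|B\|_{X^{r,b'}}^2\|\phi\|_{X^{s,b}} .$$
The first has $(s_j)=(1-s,s-\frac34,s)$ and $(b_j)=(\gamma,0,b)$. The second has $(s_j)=(r,r,\frac34-s)$ and $(b_j)=(b',b',0)$, and uses $r>\frac s2>s-\frac12$.

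\smallskip
\noindent{\it The remaining terms.} For $0<\sigma<1$, the embeddings $H^\sigma\subset L^{2/(1-\sigma)}$ and $H^{1-\sigma}\subset L^{2/\sigma}$ imply
$$\|Vu\|_{X^{\sigma-1,0}}\lesssim\|V\|_{L^2_{tx}}\|u\|_{L^\infty_tH^\sigma_x}.$$
Each of $V=|\phi|^2,N^2,N,\partial_\mu B^\mu$ lies in $L^2_{tx}$, by $H^{1/2}\subset L^4$ and \eqref{B}. The choices $(u,\sigma)=(B,r),(\phi,s),(N,\frac12)$ cover all remaining nonlinear terms except $|\phi|^2$ in the equation for $N$, and this lies in $L^2_{tx}\subset X^{-\frac12,0}$. The linear terms, which contain at most one derivative, are bounded by the definition of $Z$.

\smallskip
By \eqref{lin}, the Picard map has Lipschitz constant $\lesssim T^\varepsilon(1+R)^2$ on the ball of radius $R$ in $Z[0,T]$, and it sends $0$ to the free solution. Take $R$ to be a large multiple of the norm of the data, and then $T$ small. The contraction principle gives a solution and its Lipschitz dependence on the data. By the same bound, any two solutions in $Z[0,T]$ with equal data agree on an interval whose length depends only on their norms. Finitely many repetitions give uniqueness on $[0,T]$.

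Finally, $A$ is bounded in $X^{r,b'}$ just as $B$ is, so the same estimates prove the last assertion of the theorem.\qed

\section{Proof of Theorem \ref{T2} and Corollary \ref{C1}}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $J_\mu=\im(\phi\overline{\tilde D_\mu\phi})$. For Schwartz fields the Leibniz rule gives $\partial^\mu J_\mu=\im(\phi\overline{\tilde D_\mu\tilde D^\mu\phi})$, because $B$ is real. Thus for real $\chi\in C_0^\infty((0,T)\times\R^2)$
$$-\int J_\mu\,\partial^\mu\chi\,dx\,dt=\im\int\chi\phi\,\overline{\tilde D_\mu\tilde D^\mu\phi}\,dx\,dt .$$
Both sides are continuous on $Z$. Indeed, $\Box$ maps $Y^{s,b}$ to $X^{s-1,b-1}$, so by Section 2 the expression $\tilde D_\mu\tilde D^\mu\phi$ is continuous with values in $X^{s-1,b-1}$. The factor $\chi\phi$ is continuous with values in $X^{s,b}$, which embeds in the dual space $X^{1-s,1-b}$.

The identity therefore holds for any extension to $Z$ of the solution of \eqref{RB}. Since $\chi\phi$ is a limit in $X^{s,b}$ of test functions supported in $(0,T)\times\R^2$, we may insert the equation for $\phi$ on the right. The result is zero because $\phi\overline{U_{\bar\phi}}$ is real. Hence $\partial^\mu J_\mu=0$.

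Now take the divergence of the equation for $A$. As $\epsilon^{\mu\nu\rho}\partial_\rho F_{\mu\nu}=0$, we obtain $\Box W=0$. Moreover $W\in C^0([0,T],H^{r-1})$, and the equation for $A_0$ gives
$$\partial_tW=\Delta A_0-\partial_t(\partial_1A_1+\partial_2A_2)-\kappa F_{12}-2eJ_0\in C^0([0,T],H^{-2}).$$
Since $B_0=A_0$, the constraints \eqref{con} say exactly that $W(0)=\partial_tW(0)=0$. Thus $W=0$ and $B=A$, and \eqref{MCSH} follows from $\partial_\mu F^{\mu\rho}=\Box A^\rho-\partial^\rho W$.

Conversely, every solution of \eqref{MCSH} in Lorenz gauge solves \eqref{RB}, so Theorem \ref{T1} gives uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The argument is that of \cite{P}. We may assume $s<1$ and $T\le1$. Since $H^s\cdot H^{s-1}\subset H^{2s-2}$ and $H^s\subset L^6$, the right sides of \eqref{R} lie in $L^2_tH^{2s-2}_x$. By \eqref{lin} all fields belong to $Y^{2s-1,1}[0,T]$. Now apply Theorem \ref{T2} with $2s-1>\frac12$ in place of $s$.
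\end{proof}

\section{Proof of Proposition \ref{P1}}
Let $\lambda_k=100^k$ for $k\ge1$. We write $\lambda=\lambda_k$, and $o(1)$ refers to $k\to\infty$. Constants may depend on the supposed solution, but not on $k$ or on the small time $\delta$.

\begin{proof}[Proof of {\rm(a)}]
Take a Schwartz function $g\ge0$, $g\ne0$, with $\widehat g$ supported in the unit disc, and let
$$\phi_0=g\Big(1+i\sum_kk^{-1}\lambda_k^{-s}\sin(\lambda_kx^1)\Big)\in H^s .$$
Suppose that a solution with the stated regularity exists. Let $P$ have symbol $p(\xi/\lambda)$, where $p\in C_0^\infty(\{\frac14<|\xi|<4\})$ is real, radial and equal to $1$ for $\frac12\le|\xi|\le2$. For $0<\eta<s-\frac34$ and $\xi_1+\xi_2+\xi_3=0$,
$$|p(\xi_3/\lambda)-p(\xi_2/\lambda)|\lesssim\lambda^{1-s-\eta}\jp{\xi_1}^\eta\big(\jp{\xi_2}^{s-1}+\jp{\xi_3}^{s-1}\big),$$
because the left side is $\lesssim\min(1,|\xi_1|/\lambda)$ and vanishes unless $|\xi_2|\sim\lambda$ or $|\xi_3|\sim\lambda$. Proposition \ref{P2} with $(s_j)=(s-\eta,0,0)$ and $(s-\eta,s-1,1-s)$ yields
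$$\|P(uw)-uPw\|_{L^2_{tx}}\lesssim\lambda^{1-s-\eta}\|u\|_{X^{s,b}}\|w\|_{X^{s-1,b}} .$$

Put $\psi=k\lambda^{s-1}P\phi$ and $h_\mu=k\lambda^{s-1}PA_\mu$. Since $l>s$, we have $\|\partial h\|_{L^\infty_tL^2_x}=o(1)$. The terms of \eqref{R} without derivatives lie in $L^2_{tx}$. Hence, with errors measured in $L^2([0,T]\times\R^2)$,
$$\Box\psi=2ieA^\mu\partial_\mu\psi+o(1),\qquad\Box h_1=-2e\im(\phi\overline{\partial_1\psi})+o(1).$$
Summing Lemma \ref{L1} over dyadic frequencies gives $A\in L^2_tL^\infty_x$. The energy inequality and Gronwall's lemma then give $\|\partial\psi\|_{L^\infty_tL^2_x}\lesssim1$ and
$$\|\partial_1\psi(t)-if(t)\|_{L^2}\lesssim t^{\frac12},\qquad\text{where } f=\cos(t|\nabla|)\,\partial_1\big(\lambda^{-1}g\sin(\lambda x^1)\big).$$
The free wave $f$ is real and bounded in $L^2_x\cap L^\infty_x$. It differs from $g\cos(\lambda t)\cos(\lambda x^1)$ by $O(t+\lambda^{-1})$ in $L^2_x$.

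Integration by parts gives
$$\int_0^\delta\!\!\int f\,\Box h_1\,dx\,dt=\Big[\int(f\partial_th_1-h_1\partial_tf)\,dx\Big]_0^\delta=o(1).$$
Insert the equation for $h_1$, and replace $\partial_1\psi$ by $if$ and then $\phi$ by $\phi_0$. Since $\im(\phi_0\overline{if})=-gf$, we get
$$\int_0^\delta\!\!\int gf^2\,dx\,dt\lesssim\delta^{\frac32}+\delta\sup_{t\le\delta}\|\phi(t)-\phi_0\|_{L^2}+o(1).$$
The left side equals $\frac\delta4\int g^3dx+O(\delta^2)+o(1)$. Let $k\to\infty$, divide by $\delta$, and let $\delta\to0$. This gives $\int g^3dx=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
First let $r<1-s$, and fix a real $\chi\in C_0^\infty(\R^3)$, $\chi\ne0$. The fields
$$A_0=\lambda^{-r}\chi\cos\lambda(t-x^1),\qquad\phi=\lambda^{-s}\chi\sin\lambda(t-x^1),\qquad A_1=A_2=N=0$$
are bounded in $Z$, but $\int A^\mu\partial_\mu\phi\,dx\,dt\sim\lambda^{1-r-s}\to\infty$.

Now let $1-s\le r<\frac34$. Let $K_\lambda$ have spatial Fourier transform $\lambda^{-3/4}\exp(-it\jp\xi)$ on the box $|\xi^1-\lambda|\le\lambda/10$, $|\xi^2|\le\lambda^{1/2}$, and zero elsewhere. We use the data of the free Klein-Gordon waves
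$$A_0^*=\re\sum_kk^{-1}\lambda_k^{-r}K_{\lambda_k},\qquad\phi^*=i\jp\nabla^{-1}\sum_kk^{-1}\lambda_k^{1-s}K_{2\lambda_k},$$
with $A_1^*=A_2^*=N^*=0$. Suppose that $(A,\phi,N)\in Z[0,T]$ solves \eqref{R} with these data. Fix $\theta\in C_0^\infty((0,1))$ with $\theta\ge0$, $\theta\neq0$, and put
$$z=\lambda^{s-1}\theta(t/\delta)\overline{K_{3\lambda}},\qquad\Lambda(A,\phi)=\int A^\mu\partial_\mu\phi\;z\,dx\,dt .$$
The equation for $\phi$ and the bounds of Section 2 for its other terms give $A^\mu\partial_\mu\phi\in X^{s-1,b-1}[0,T]$. Since $1-b<\frac12$, we have $\|z\|_{X^{1-s,1-b}}\lesssim1$. Therefore
\begin{equation}\label{up}
|\Lambda(A,\phi)|\lesssim1 .
\end{equation}

By the Fourier supports, only $K_\lambda K_{2\lambda}\overline{K_{3\lambda}}$ contributes to $\Lambda(A^*,\phi^*)$. The interacting pairs of frequencies have measure $\sim\lambda^3$. The total phase is $O(t)$, because $\jp\xi=\xi^1+O(1)$ on each box. Hence for small $\delta$
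$$\re\Lambda(A^*,\phi^*)\gtrsim k^{-2}\delta\lambda^{\frac34-r}.$$

To compare the two quantities, let $\Pi$ project to $|\xi|\le10\lambda$. We have $\|z(t)\|_{L^2}\lesssim\lambda^{s-1}$, $\|\widehat z(t)\|_{L^1}\lesssim\lambda^{s-1/4}$ and $r\ge1-s$. Splitting $u=\Pi u+(1-\Pi)u$ therefore gives
$$\|uz(t)\|_{H^{1-s}}\lesssim\|\Pi u\|_{L^\infty}+\lambda^{\frac34-r}\|u\|_{H^r}.$$
For $u=A^*(t)$ the right side is $\lesssim\lambda^{\frac34-r}$. For $u=(A-A^*)(t)$, its $L^2(0,\delta)$ norm is $\lesssim\lambda^{\frac34-r}\|A-A^*\|_{X^{r,\alpha}[0,\delta]}$ by Lemma \ref{L1}, where we fix $\frac14<\alpha<b'-\frac12$.

The differences $A-A^*$ and $\phi-\phi^*$ have zero data, and $\Box+1$ maps them into $X^{r-1,b'-1}[0,T]$ and $X^{s-1,b-1}[0,T]$. So \eqref{lin} gives
$$\|A-A^*\|_{X^{r,\alpha}[0,\delta]}\lesssim\delta^{b'-\alpha},\qquad\|\phi-\phi^*\|_{Y^{s,0}[0,\delta]}\lesssim\delta^b .$$
Since also $\partial\phi\in L^\infty_tH^{s-1}_x$, we obtain for some $\eta>0$
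$$|\Lambda(A-A^*,\phi)|+|\Lambda(A^*,\phi-\phi^*)|\lesssim\lambda^{\frac34-r}\delta^{\frac12}(\delta^{b'-\alpha}+\delta^b)\lesssim\lambda^{\frac34-r}\delta^{1+\eta}.$$
With $\delta=k^{-3/\eta}$ it follows that $|\Lambda(A,\phi)|\gtrsim k^{-2-3/\eta}\lambda_k^{3/4-r}\to\infty$, which contradicts \eqref{up}.
\end{proof}

\end{document}
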